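\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\hx}{\hat{\mathbf{x}}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\XS}{\mathcal{X}_S}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathrm{BB}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of the Bounds on Unbiased Estimation\\ of a Sparse Vector in White Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the smallest mean-squared error with which a sparse deterministic vector can be estimated without bias in white Gaussian noise. Jung, Ben-Haim, Hlawatsch, and Eldar bounded this quantity, the Barankin bound, from below and from above. Its exact value was found later using reproducing kernel Hilbert spaces. We give a short elementary proof of the exact formula and deduce both bounds from it. The proof writes the optimal estimator as a product. The factored form shows that the estimator is unbiased, and the expanded form shows that it is uncorrelated with every unbiased estimator of zero. The only tools are the Gaussian moment-generating function, one differentiation under the integral sign, and elementary inequalities.
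\end{abstract}

\begin{IEEEkeywords}
Sparsity, unbiased estimation, Barankin bound, locally minimum variance unbiased estimator, unbiased estimators of zero.
\end{IEEEkeywords}

\section{Introduction}

A signal with few significant coefficients in an orthonormal basis can often be denoised much more accurately than a general signal \cite{DJ}. The simplest model of this situation is
\begin{equation}\label{eq:model}
\y=\x+\mathbf{n},\qquad \mathbf{n}\sim\mathcal{N}(\mathbf{0},\sigma^2\mathbf{I}_N),
\end{equation}
where the deterministic vector $\x\in\mathbb{R}^N$ has at most $S$ nonzero entries, in unknown positions. We ask how small the mean-squared error (MSE) at a given $\x$ can be if the estimator must be unbiased at every such vector. This minimum is called the Barankin bound (BB) \cite{Bar}.

The Cram\'er--Rao bound for sparse vectors was obtained by Ben-Haim and Eldar \cite{BE}. It uses unbiasedness only near $\x$. Jung, Ben-Haim, Hlawatsch, and Eldar \cite{JBHE} used global unbiasedness, and their main result encloses the BB between two closed-form bounds \cite[Thms.~5 and~8]{JBHE}. For the lower bound, they invert a Hammersley--Chapman--Robbins matrix with $N$ test points and take the limit of a sum of five terms, two of which diverge. For the upper bound, they solve a variational problem under symmetry constraints.

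Later work relied on reproducing kernel Hilbert spaces (RKHS). Schmutzhard \emph{et al.}\ \cite{SJHBE} improved the lower bound by means of an isometry between two such spaces. The exact BB and the estimator attaining it were then found in Jung's thesis \cite{Jung} and by Jung \emph{et al.}\ \cite[Sec.~VIII]{JSHBE}. Their derivation first characterizes the RKHS of the sparse model. It also covers general bias functions, which we do not treat.

Our contribution is a shorter proof. The formula and the estimator in Theorem~\ref{th:exact} below are, up to notation, those of \cite{Jung,JSHBE}. We verify them directly, without a kernel space, a series expansion, or a matrix inversion. The criterion we check, zero correlation with all unbiased estimators of zero, is classical \cite[Sec.~2.1]{LC}, as is the role of likelihood ratios in locally optimal estimation \cite{Bar,Stein}. Correcting $y_k$ by a product over $S$ other coordinates is an idea from \cite[Thm.~2]{JBHE}. Our observation is that, when the optimal estimator is written as such a product, both unbiasedness and the classical criterion reduce to counting nonzero entries. No result from these works is assumed.

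The paper is organized as follows. Section~\ref{sec:model} states the exact formula. Sections~\ref{sec:lower} and~\ref{sec:upper} deduce the lower and the upper bound of \cite{JBHE}, respectively. The two calculations on which these sections rest are given in the appendices.

\emph{Notation}: Vectors are set in boldface, $x_k$ is entry $k$ of $\x$, and $\e_k$ is the $k$th unit vector. We write $\supp(\x)=\{k:x_k\neq0\}$ and $\|\x\|_0=|\supp(\x)|$. The density of $\mathcal{N}(\z,\sigma^2\mathbf{I}_N)$ is $f(\y;\z)$, and $\E_\z$ is the corresponding expectation. For $\x\neq\mathbf{0}$, $\xi$ denotes a nonzero entry of $\x$ of least magnitude. Numbered items of \cite{JBHE} and \cite{JSHBE} refer to the arXiv versions.

\section{The Sparse Signal in Noise Model}\label{sec:model}

\subsection{Problem Setting}

Fix $\sigma>0$ and integers $1\le S<N$. Following \cite{JBHE}, we call \eqref{eq:model} with parameter set
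\[
\XS\triangleq\{\z\in\mathbb{R}^N:\|\z\|_0\le S\}
\]
the \emph{sparse signal in noise model} (SSNM). Let $\U$ be the set of measurable maps $\hx:\mathbb{R}^N\to\mathbb{R}^N$ with $\E_\z\{\hx(\y)\}=\z$ for every $\z\in\XS$. The MSE, which may be infinite, and the BB at $\x\in\XS$ are
\[
\varepsilon(\x;\hx)\triangleq\E_\x\{\|\hx(\y)-\x\|_2^2\},\qquad
\BB(\x)\triangleq\inf_{\hx\in\U}\varepsilon(\x;\hx).
\]
An estimator attaining the infimum is \emph{locally minimum variance unbiased} (LMVU) at $\x$.

\subsection{The LMVU Estimator for the SSNM}

Fix $\x\in\XS$. For each index $k$, choose a set $\J_k$ of exactly $S$ indices such that
\[
\supp(\x)\setminus\{k\}\subseteq\J_k\subseteq\{1,\ldots,N\}\setminus\{k\}.
\]
This is possible because $S<N$. Define the estimator $\hx^{(\x)}$ by
\begin{equation}\label{eq:est}
\hat x^{(\x)}_k(\y)\triangleq y_k\,w_k,\qquad
w_k\triangleq1-\prod_{j\in\J_k}(1-u_j),\qquad
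u_j\triangleq\exp\Big(-\frac{x_jy_j+x_j^2/2}{\sigma^2}\Big).
\end{equation}
The factor $u_j$ is the likelihood ratio for replacing $x_j$ by zero, rescaled to have mean one whenever the true $j$th entry is zero.

If $\|\x\|_0=S$ and $k\notin\supp(\x)$, then $\J_k=\supp(\x)$. In all other cases $\J_k$ contains an index $j$ with $x_j=0$, so that $u_j\equiv1$ and $w_k\equiv1$. In particular, the choice of $\J_k$ does not affect the estimator.

\begin{theorem}\label{th:exact}
Let $\x\in\XS$. Then $\hx^{(\x)}\in\U$, and every $\hx\in\U$ satisfies
\begin{equation}\label{eq:pyth}
\varepsilon(\x;\hx)=\varepsilon(\x;\hx^{(\x)})+\E_\x\{\|\hx-\hx^{(\x)}\|_2^2\}.
\end{equation}
Hence $\hx^{(\x)}$ is the LMVU estimator at $\x$, unique up to null sets. Its MSE is
\begin{equation}\label{eq:bb}
\BB(\x)=
\begin{cases}
S\sigma^2+(N-S)\Big[1-\displaystyle\prod_{j\in\supp(\x)}\big(1-e^{-x_j^2/\sigma^2}\big)\Big]\sigma^2, & \|\x\|_0=S\\[2mm]
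N\sigma^2, & \|\x\|_0<S.
\end{cases}
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app:exact}. As a first consequence, we recover \cite[Thm.~3]{JBHE}.

\begin{corollary}
No estimator is LMVU at every $\x\in\XS$.
\end{corollary}

\begin{proof}
Such an estimator would equal $\hx^{(\mathbf{0})}(\y)=\y$ almost everywhere, so its MSE would be $N\sigma^2$ at every $\x$. But \eqref{eq:bb} gives $\BB(\x)<N\sigma^2$ when $\|\x\|_0=S$.
\end{proof}

\section{Lower Bound on the Minimum MSE}\label{sec:lower}

The first half of the main result of \cite{JBHE} is the following bound, with $N-S-1$ in place of $N-S$ \cite[Thm.~5]{JBHE}. The stronger form stated here is due to \cite{SJHBE}.

\begin{theorem}\label{th:lower}
For all $\hx\in\U$ and $\x\in\XS$,
\[
\varepsilon(\x;\hx)\ge
\begin{cases}
S\sigma^2+(N-S)\,e^{-\xi^2/\sigma^2}\sigma^2, & \|\x\|_0=S\\
N\sigma^2, & \|\x\|_0<S.
\end{cases}
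\]
\end{theorem}

\begin{proof}
The factors of the product in \eqref{eq:bb} lie in $[0,1]$, and one of them equals $1-e^{-\xi^2/\sigma^2}$.
\end{proof}

If only this bound is wanted, Theorem~\ref{th:exact} can be bypassed. As in \cite{SJHBE}, we use unbiasedness only inside one coordinate subspace, but the Cauchy--Schwarz inequality takes the place of the RKHS isometry. Let $\sigma=1$, assume $\varepsilon(\x;\hx)<\infty$, and fix $k$. If $\|\x\|_0=S$ and $k\notin\supp(\x)$, let $\z$ be $\x$ with the entry $\xi$ set to zero. Otherwise let $\z=\x$. In both cases $\z+t\e_k\in\XS$, so $\E_{\z+t\e_k}\{\hat x_k-x_k\}=t$ for all real $t$. Differentiating at $t=0$, with the same justification as in Appendix~\ref{app:exact}, gives
\[
1=\E_\x\{(\hat x_k-x_k)(y_k-x_k)L\},\qquad L\triangleq f(\y;\z)/f(\y;\x).
\]
Here $L$ is independent of $y_k$ and $\E_\x\{L^2\}=e^{\|\z-\x\|_2^2}$. By Cauchy--Schwarz, $\E_\x\{(\hat x_k-x_k)^2\}\ge e^{-\|\z-\x\|_2^2}$, and summing over $k$ gives Theorem~\ref{th:lower}.

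\section{Upper Bound on the Minimum MSE}\label{sec:upper}

The second half of the main result of \cite{JBHE} is expressed through the function
\begin{equation}\label{eq:G}
G(a)\triangleq\frac{2}{\sqrt{2\pi\sigma^2}}\int_0^\infty e^{-(a^2+y^2)/(2\sigma^2)}
\sinh\Big(\frac{ay}{\sigma^2}\Big)\tanh\Big(\frac{ay}{\sigma^2}\Big)\,dy .
\end{equation}
All we need to know about it is the following estimate, proved in Appendix~\ref{app:G}.

\begin{lemma}\label{le:G}
For every $a\in\mathbb{R}$,
\[
1-e^{-a^2/(2\sigma^2)}\le G(a)\le 1-e^{-a^2/\sigma^2}.
\]
\end{lemma}

\begin{theorem}\label{th:upper}
If $\|\x\|_0=S$, then
\begin{equation}\label{eq:upper}
\BB(\x)\le\BB_{\mathrm{c}}(\x)\triangleq S\sigma^2+(N-S)\Big[1-\prod_{j\in\supp(\x)}G(x_j)\Big]\sigma^2,
\end{equation}
and
\begin{equation}\label{eq:decay}
\BB_{\mathrm{c}}(\x)\le S\sigma^2+(N-S)\,S\,e^{-\xi^2/(2\sigma^2)}\sigma^2 .
\end{equation}
\end{theorem}

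\begin{proof}
By Lemma~\ref{le:G}, $0\le G(x_j)\le1-e^{-x_j^2/\sigma^2}$, so \eqref{eq:upper} follows from \eqref{eq:bb} factor by factor. For \eqref{eq:decay}, the other inequality of the lemma gives
\[
1-\prod_{j\in\supp(\x)}G(x_j)\le\sum_{j\in\supp(\x)}\big(1-G(x_j)\big)\le S\,e^{-\xi^2/(2\sigma^2)}.\qedhere
\]
\end{proof}

Inequality \eqref{eq:upper} is \cite[Thm.~8]{JBHE}, and \eqref{eq:decay} is the estimate of \cite[App.~H]{JBHE} with the constant $3^S$ reduced to $S$.

One point of normalization should be noted. The function $g$ printed in \cite[Lemma~7]{JBHE} equals $G/2$, whereas the calculations in \cite[Apps.~G and~H]{JBHE} correspond to $G$. The factor $2$ is needed for $\BB_{\mathrm{c}}(\x)$ to tend to $S\sigma^2$ as $\xi^2/\sigma^2\to\infty$. Since $0\le g\le G$, \eqref{eq:upper} is the stronger of the two readings and implies the printed one.

\section{Conclusion}

We have proved the lower and upper bounds of \cite{JBHE} by a direct verification of the LMVU estimator for the SSNM. Sparsity enters the verification twice. An $S$-sparse vector vanishes in at least one of any $S+1$ positions, which makes the estimator unbiased. Clearing one of the positions in $\J_k$ leaves room to vary the $k$th entry freely, which makes the estimator optimal. Both bounds then follow by comparing the factors of a single product.

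\appendices

\section{Proof of Theorem~\ref{th:exact}}\label{app:exact}

After dividing $\x$, $\y$, and the estimators by $\sigma$, we may assume $\sigma=1$. Fix $k$ and write $T\triangleq y_kw_k$. Under every $\z$, the variables $y_k$ and $u_j$, $j\in\J_k$, are independent and have finite moments of all orders. The Gaussian moment-generating function gives
\begin{equation}\label{eq:mean}
\E_\z\{u_j\}=e^{-x_jz_j}.
\end{equation}

\emph{Step 1: Unbiasedness.} By \eqref{eq:mean},
\[
\E_\z\{T\}=z_k-z_k\prod_{j\in\J_k}\big(1-e^{-x_jz_j}\big).
\]
If $\z\in\XS$, one of the $S+1$ entries indexed by $\J_k\cup\{k\}$ is zero. The last term therefore vanishes, and $\E_\z\{T\}=z_k$.

\emph{Step 2: Orthogonality.} Let $d(\y)$ satisfy $\E_\x\{d^2\}<\infty$ and $\E_\z\{d\}=0$ for all $\z\in\XS$. We claim that
\begin{equation}\label{eq:orth}
\E_\x\{d\,(T-x_k)\}=0 .
\end{equation}
For a nonempty set $\A\subseteq\J_k$ and $t\in\mathbb{R}$, put
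\[
u_\A\triangleq\prod_{j\in\A}u_j,\qquad \z\triangleq\x-\sum_{j\in\A}x_j\e_j+t\e_k .
\]
The support of $\z$ lies in $(\J_k\setminus\A)\cup\{k\}$, so $\z\in\XS$. The ratio $f(\y;\z)/f(\y;\x)$ is a positive constant times $e^{(\z-\x)^T\y}$, hence a positive constant times $e^{ty_k}u_\A$. Thus $\E_\z\{d\}=0$ reads
\[
\E_\x\{d\,e^{ty_k}u_\A\}=0\qquad\text{for all } t\in\mathbb{R}.
\]
Differentiating at $t=0$ yields $\E_\x\{d\,y_ku_\A\}=0$. (Dominated convergence applies, since $|e^{ty_k}-1|/|t|\le e^{|y_k|}$ for $0<|t|\le1$, and $\E_\x\{|d|\,e^{|y_k|}u_\A\}<\infty$ by Cauchy--Schwarz.) Multiplying out the product in \eqref{eq:est} shows that $w_k$ is a linear combination of the $u_\A$ with $\A\neq\emptyset$. Hence $\E_\x\{d\,T\}=0$, and \eqref{eq:orth} follows because $\E_\x\{d\}=0$.

\emph{Step 3: Optimality and value.} Let $\hx\in\U$. If $\varepsilon(\x;\hx)=\infty$, both sides of \eqref{eq:pyth} are infinite. Otherwise, by Step~1, we may take $d=\hat x_k-T$ in \eqref{eq:orth}, which gives
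\[
\E_\x\{(\hat x_k-x_k)^2\}=\E_\x\{(T-x_k)^2\}+\E_\x\{(\hat x_k-T)^2\}.
\]
Summing over $k$ proves \eqref{eq:pyth}. Next take $d=y_k-T$ in \eqref{eq:orth}. By independence and \eqref{eq:mean},
\begin{align*}
\E_\x\{(T-x_k)^2\}&=\E_\x\{(y_k-x_k)(T-x_k)\}\\
&=\E_\x\{(y_k-x_k)\,y_k\}\;\E_\x\{w_k\}
=1-\prod_{j\in\J_k}\big(1-e^{-x_j^2}\big).
\end{align*}
If $\|\x\|_0=S$ and $k\notin\supp(\x)$, the product runs over $\supp(\x)$. In all other cases it has a zero factor. Summing over $k$ proves \eqref{eq:bb}. \hfill$\Box$

\section{Proof of Lemma~\ref{le:G}}\label{app:G}

By scaling, we may assume $\sigma=1$. Let $\nu\sim\mathcal{N}(0,1)$ and $C\triangleq\cosh(a\nu)$, so that $C\ge1$ and $\E\{C\}=e^{a^2/2}$. The integrand in \eqref{eq:G} is even in $y$, and $\sinh\cdot\tanh=\cosh-1/\cosh$. Therefore
\[
G(a)=e^{-a^2/2}\,\E\{C-1/C\}=1-e^{-a^2/2}\,\E\{1/C\}.
\]
Jensen's inequality and $C\ge1$ give $e^{-a^2/2}=1/\E\{C\}\le\E\{1/C\}\le1$, which proves both inequalities. \hfill$\Box$

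\end{document}
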